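\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hmargin=1.15in,vmargin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate,1]{label=(\arabic*),ref=\arabic*,font=\normalfont}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\kb}{\overline{k}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Subfield descent for maximal curves]
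{Subfield descent for maximal curves\\
with many totally ramified points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\to Y$ be a covering of $\F_{Q^2}$-maximal curves, of degree
$m\ge2$ prime to the characteristic $p$, and suppose that $s\ge3$
rational points of $Y$ are totally ramified. We prove that if
\[
 s>\frac{2(Q+1)}m+2g(Y)-2,
\]
then $Y$ and these points are defined over a proper subfield of
$\F_{Q^2}$. The bound is sharp. Unless $Q$ is a $p$-th power, there
are only two possibilities: the points lie in $\PP^1(\F_Q)$, or
$Q=q^n$ with $n\ge3$ odd, $Y$ is maximal over $\F_{q^2}$, and $m$
divides $(q^n+1)/(q+1)$. This is a converse to the construction of
Giulietti and Korchm\'aros and its generalizations. The remaining case
contains the Skabelund curves. Above an explicit genus bound, only the
first possibility is compatible with a covering by the Hermitian curve.
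As an application, we classify the maximal curves $y^m=A(x)$ of genus
at least $Q$ with $A$ additive.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Fix a power $Q$ of a prime $p$. A curve $X$ of genus $g$ over
$\F_{Q^2}$ has at most $Q^2+1+2gQ$ rational points, and it is maximal
when equality holds. The standard example is the Hermitian curve
$\HH_Q:U_0^{Q+1}+U_1^{Q+1}+U_2^{Q+1}=0$. Serre observed that
maximality passes to the image of a nonconstant $\F_{Q^2}$-morphism
\cite[Proposition~6]{Lachaud1987}, so $\HH_Q$ gives rise to many other
maximal curves. A central problem is to understand where the remaining
ones come from.

The known families of large genus all involve a subfield.
The curve of Giulietti and Korchm\'aros \cite{GK2009} and its
generalizations by Garcia, G\"uneri and Stichtenoth \cite{GGS2010} and
by Beelen and Montanucci \cite{BM2018} have $Q=q^n$ with $n$ odd. They
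are cyclic covers of $\HH_q$ of degree $(q^n+1)/(q+1)$, totally
ramified above $\HH_q(\F_{q^2})$. Skabelund \cite{Skabelund2018} found
similar covers of the Suzuki and Ree curves. For even $n$, the families
of Ma and Wang \cite{MW2026a} and of Hu, Ma and Wang \cite{HMW2026} are
covers of the projective line, again branched at the points of a
subfield. In the opposite direction, Ma and Wang
\cite[Theorems~A and~C]{MW2026b} recently classified, for $Q\ge125$,
the maximal curves of genus at least $(Q^{5/3}-2Q+Q^{2/3})/2$ and those
with more than $\sqrt Q\,\#X(\F_{Q^2})$ automorphisms. For fixed $q$
and growing $n$, the families above have genus only a constant multiple
of $Q$, far below the first of these ranges.

We show that the subfield in these constructions is forced. If a
maximal curve has a covering with sufficiently many totally ramified
points, then the base curve and the branch points descend to a smaller
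field. The oddness of $n$, the maximality of the base over $\F_{q^2}$
and the degree $(q^n+1)/(q+1)$ all emerge from the proof. The covering
need not be Galois, there is no restriction on $Q$, and the results
apply to genera of the order of $Q$.

\subsection{Our results}

Curves are smooth, projective and geometrically irreducible. Put
$k=\F_{Q^2}$ and $N=Q+1$. Throughout, $X$ is a maximal curve over $k$
of genus $g$, and
\[
 \pi:X\longrightarrow Y
\]
is a $k$-morphism of degree $m\ge2$, with $p\nmid m$, onto a curve $Y$
of genus $\gamma$. Let $S$ be the set of points of $Y(k)$ that are
totally ramified in $X$, and put
\begin{equation}
\label{eq:parameters}
 s=|S|,\qquad e=N/m.
\end{equation}
By Lemma~\ref{lem:trace}, $e$ is an integer if $s\ge3$, and all totally
ramified points are rational if there are at least five of them.

\begin{theorem}
\label{thm:A}
Suppose that
\begin{equation}
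\label{eq:range}
 s\ge3,\qquad s>2(e+\gamma-1).
\end{equation}
Then at least one of the following holds.
\begin{enumerate}
\item\label{case:line}
There is a $k$-isomorphism $Y\cong\PP^1$ carrying $S$ into
$\PP^1(\F_Q)$.
\item\label{case:GK}
We have $Q=q^n$ with $n\ge3$ odd, and $m$ divides $(q^n+1)/(q+1)$.
The curve $Y$ has a model $Y_0$ which is maximal over $\F_{q^2}$, and
$S\subseteq Y_0(\F_{q^2})$.
\item\label{case:Sk}
We have $\gamma>0$, $p\not\equiv1\pmod4$ and $Q=q^{pn}$, where $q$ is
an odd power of $p$ and $n$ is odd. The curve $Y$ has a model $Y_0$
over $\F_q$, and $S\subseteq Y_0(\F_q)$.
\end{enumerate}
\end{theorem}

All three cases occur. The first contains the curves $T_{q,n,r}$ of
\cite{HMW2026} with $\gcd(q^n+1,(q^r-1)/(q-1))=1$, the second the GK,
GGS and BM curves, and the third the Skabelund curves; see
Remark~\ref{rem:known}. The theorem becomes false if equality is allowed
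in the second condition of \eqref{eq:range}; see
Proposition~\ref{prop:sharp}.

That condition holds whenever
\begin{equation}
\label{eq:half}
 (2m-1)s>2(g+Q).
\end{equation}
For comparison, every covering satisfies $(m-1)(s-2)\le2g$. Thus, when
$g/Q$ is large, the theorem applies as soon as $s$ exceeds about half
of its largest possible value. Over fields with no suitable subfield it
gives the following bound, which is attained in
Proposition~\ref{prop:sharp}.

\begin{corollary}
\label{cor:fixed}
Let $p$ be odd, let $Q=p^{2^a}$ with $a\ge0$, and let $g\ge2$. Suppose
that an automorphism $\sigma$ of $X$, of order $m\ge2$ prime to $p$,
has $s\ge5$ fixed points. If $X/\langle\sigma\rangle$ is not rational,
then $(2m-1)s\le2(g+Q)$.
\end{corollary}

The second result shows that, in large genus, every covering outside
case~(\ref{case:line}) produces a curve not covered by the Hermitian
curve.

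\begin{theorem}
\label{thm:B}
Suppose that $s\ge3$ and $g\ge Q\lceil(2\gamma+2)/e\rceil$. If $X$ is
covered by $\HH_Q$ over $\kb$, then case~\textup{(\ref{case:line})} of
Theorem~\ref{thm:A} holds.
\end{theorem}

Garcia and Tafazolian \cite{GT2008} studied maximal curves $y^m=A(x)$
with $A$ additive and obtained the divisibility $m\mid Q+1$. Besides
Hermitian quotients, this class contains the curves
\[
 \mathcal X_{q,n}^{\mathrm{ABQ}}:\quad
 y^{(q^n+1)/(q+1)}=x^{q^2}-x,\qquad n\ge3\text{ odd},
\]
which are maximal over $\F_{q^{2n}}$ by Abd\'on, Bezerra and Quoos
\cite{ABQ2009}. In genus at least $Q$ there is no other source.

\begin{theorem}
\label{thm:C}
Let $A\in k[x]$ be a separable additive polynomial, and suppose that
$X:y^m=A(x)$, with $p\nmid m$, is maximal over $k$ and has genus
$g\ge Q$. Then the set $U$ of roots of $A$ lies in $k$. After scaling
$x$ so that $1\in U$, exactly one of the following holds.
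\begin{enumerate}
\item We have $U\subseteq\F_Q$ and $m\mid Q+1$. Over $\kb$, the curve
$X$ is a Galois quotient of $\HH_Q$.
\item We have $Q=q^n$ with $n\ge3$ odd, $U\subseteq\F_{q^2}$,
$U\not\subseteq\F_q$ and $m\mid(q^n+1)/(q+1)$. Over $\kb$, the curve
$X$ is a Galois quotient of $\mathcal X_{q,n}^{\mathrm{ABQ}}$ and is
not covered by $\HH_Q$.
\end{enumerate}
\end{theorem}

These results fall short of a classification of all maximal curves of
genus at least $Q$. Theorem~\ref{thm:A} describes the base and the
totally ramified points, and it does not list the coverings themselves.
In particular, it does not separate the Hermitian quotients from the
other curves in case~(\ref{case:line}). We also do not know whether
case~(\ref{case:Sk}) occurs for any $p\ge7$.

\subsection{Methods}

The starting point is the Hermitian form that Korchm\'aros and Torres
\cite{KT2001} attached to a maximal curve. Taking its trace in both
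variables gives a correspondence between $Y$ and its conjugate, whose
fibres over $S$ are single points. Under \eqref{eq:range}, the
adjunction formula forces every component to be the graph of a purely
inseparable map. Comparing these maps with the $Q$-power map yields a
Frobenius endomorphism of $Y$ over a smaller field. The multiplicities
of the components give a polynomial that annihilates it, and this
polynomial distinguishes the three cases. For $Y=\PP^1$, the conclusion
is in the spirit of the theorems of Blokhuis \cite{Blokhuis1984} and
Sziklai \cite{Sziklai1999} on $Q$-element subsets of $\F_{Q^2}$ whose
differences are $m$-th powers.

For Theorem~\ref{thm:B}, we extend the map $\HH_Q\to Y$ to the
projective plane. This idea, together with its use to exclude a base of
positive genus, is due to Ma and Wang \cite[Section~3]{MW2026a}. When
$Y$ is rational, we study a base point of the resulting pencil.

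\subsection{Organization}

Section~\ref{sec:correspondence} constructs the correspondence and
determines its components. Section~\ref{sec:descent} proves
Theorem~\ref{thm:A} and its sharpness. Theorems~\ref{thm:B}
and~\ref{thm:C} are proved in Sections~\ref{sec:noncover}
and~\ref{sec:additive}.

\section{The correspondence attached to a covering}
\label{sec:correspondence}

Points, divisors and functions are taken over $\kb$ unless stated
otherwise. Our general references are \cite{Har77,HKT2008,Stichtenoth2009}.
Write $\Fr$ for the Frobenius endomorphism over $k$. By
\cite[Corollary~1.2]{FGT1997}, maximality of $X$ gives
\begin{equation}
\label{eq:fundamental}
 Qx+\Fr(x)\sim Nx_0\qquad(x\in X(\kb),\ x_0\in X(k)).
\end{equation}
If $P\in Y$ is totally ramified, $\widetilde P$ denotes the point of
$X$ above it. This point is rational exactly when $P$ is.

\subsection{Traces and rational points}

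Since $p\nmid m$, the covering $\pi$ is separable. Let $\Tr$ be the
trace from $\kb(X)$ to $\kb(Y)$. At a totally ramified point $P$, the
conjugates of a function $f$ over the completion of $\kb(Y)$ all have
the same valuation. Hence
\begin{equation}
\label{eq:trace}
 \ord_P(\Tr f)\ge\frac{\ord_{\widetilde P}(f)}m,\qquad
 (\Tr f)(P)=mf(\widetilde P)\quad
 \text{if }\ord_{\widetilde P}(f)\ge0.
\end{equation}
The second formula is the first one applied to $f-f(\widetilde P)$.

\begin{lemma}
\label{lem:trace}
If $s\ge3$, then $m\mid N$. If $s\ge2$, or if at least five points of
$Y(\kb)$ are totally ramified, then every totally ramified point is
rational.
\end{lemma}
\begin{proof}
Suppose that $(f)=\sum n_P\widetilde P$, where $P$ runs over the
totally ramified points and at least one $n_P$ is zero. By
\eqref{eq:trace}, the function $\Tr f$ is nonzero. It is regular away
from these points, so
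\[
 0=\deg(\Tr f)\ge\sum_P\lceil n_P/m\rceil\ge\sum_Pn_P/m=0,
\]
where $(\Tr f)$ is its divisor. Thus $m$ divides every $n_P$.

If $s\ge3$, apply this to the principal divisor
$N\widetilde P_1-N\widetilde P_0$, with distinct $P_0,P_1\in S$.
We obtain $m\mid N$.

Now let $P$ be totally ramified and not rational. Choose a totally
ramified point $P_1\notin\{P,\Fr(P)\}$, taking $P_1\in S$ if $s\ge2$.
By \eqref{eq:fundamental}, the divisor
\[
 Q\widetilde P+\Fr(\widetilde P)-Q\widetilde P_1-\Fr(\widetilde P_1)
\]
is principal. Under either hypothesis, its support omits a totally
ramified point. Its coefficient at $\Fr(\widetilde P)$ is $1$, which
contradicts $m\ge2$.
\end{proof}

\subsection{Construction}

For a curve $C$ over $k$, let $C'$ be the conjugate curve, obtained by
raising coefficients to the $Q$-th power. Raising coordinates to the
$Q$-th power gives purely inseparable morphisms $\phi:C\to C'$ and
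$\phi':C'\to C$ of degree $Q$, with $\phi'\phi=\Fr$. We write
$x'=\phi(x)$. Assume $s\ge3$, fix $P_0\in S$, and put
\[
 \MM=\OO_Y(eP_0),\qquad \MM'=\OO_{Y'}(eP_0').
\]

\begin{proposition}
\label{prop:Z}
The line bundle $\MM\boxtimes\MM'$ on $Y\times Y'$ has a nonzero
section whose divisor $Z$ satisfies
\begin{equation}
\label{eq:fibres}
 Z|_{Y\times\{P'\}}=eP,\qquad Z|_{\{P\}\times Y'}=eP'
 \qquad(P\in S).
\end{equation}
\end{proposition}
\begin{proof}
On $X\times X'$, let $\Theta$ be the sum of the graph of $\phi$ and the
transposed graph of $\phi'$. Its restriction to $X\times\{x'\}$ is
$Qx+\Fr(x)$. For rational $x$, its restriction to $\{x\}\times X'$ is
$Nx'$. By \eqref{eq:fundamental} and the seesaw principle,
\[
 \Theta\sim N(\{\widetilde P_0\}\times X')
           +N(X\times\{\widetilde P_0'\}).
\]
Since $N\widetilde P_0=\pi^*(eP_0)$, the divisor $\Theta$ is cut out by
an element
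\[
 H\in H^0(X,\pi^*\MM)\otimes H^0(X',\pi'^*\MM'),
\]
where $\pi':X'\to Y'$ is the conjugate of $\pi$. Apply the trace in
each factor to obtain $H_0\in H^0(Y,\MM)\otimes H^0(Y',\MM')$.

Let $P\in S$. Trivializing $\MM'$ near $P'$ and using
\eqref{eq:trace}, we find
\[
 H_0(\,\cdot\,,P')=m\Tr H(\,\cdot\,,\widetilde P').
\]
The section $H(\,\cdot\,,\widetilde P')$ has divisor $N\widetilde P$.
By \eqref{eq:trace}, its trace vanishes to order at least $e$ at $P$
and does not vanish at the other points of $S$. As $\deg\MM=e$, the
divisor of $H_0(\,\cdot\,,P')$ is exactly $eP$. The same argument with
the factors interchanged gives the second equality in
\eqref{eq:fibres}.
\end{proof}

\subsection{The components}

\begin{proposition}
\label{prop:components}
Assume \eqref{eq:range}. Every irreducible component of $Z$ is the
graph of a purely inseparable morphism $Y\to Y'$ or $Y'\to Y$, possibly
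an isomorphism.
\end{proposition}
\begin{proof}
Let $\Gamma$ be a component. It is not a fibre of either projection, by
\eqref{eq:fibres} and $s\ge2$. Both projections of $\Gamma$ therefore
have degree between $1$ and $e$. For $P\in S$, the only point of
$\Gamma$ above $P$ is $(P,P')$, and this is also the only point above
$P'$.

The function field $L$ of $\Gamma$ is generated by $\kb(Y)$ and
$\kb(Y')$, so it is separable over at least one of them. The argument
is symmetric in the two factors, and we may assume that $L/\kb(Y)$ is
separable. Let $p^t$ be the inseparable degree of $L/\kb(Y')$, and let
$Y_1$ be the curve with function field $\kb(Y')^{1/p^t}\subseteq L$.
Then $Y_1$ has genus $\gamma$, the morphism $Y_1\to Y'$ is purely
inseparable, and $L/\kb(Y_1)$ is separable. Let $\Gamma_1$ be the image
in $Y\times Y_1$ of the normalization of $\Gamma$. It is birational to
$\Gamma$, both its projections are separable, and it has $s$ points
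each of which is alone in its fibre for both projections. Call these
points marked. Denote the degrees of the two projections by $a$ and
$b$, where $e\ge a\ge b$. It suffices to prove $a=1$.

Suppose that $a\ge2$ and $b=1$. Then $\Gamma_1$ is the graph of a
separable morphism of degree $a$ between curves of genus $\gamma$, with
$s$ totally ramified points. The Hurwitz formula gives
$2\gamma-2\ge a(2\gamma-2)+s(a-1)$, so $s\le2$, a contradiction.

Suppose that $b\ge2$. At a marked point, $\Gamma_1$ meets each of the
two fibres with multiplicity at least two, so the point is singular.
Let $r_i$ be the number of branches at the $i$-th marked point, and let
$\delta_i$ be its delta invariant. Then
\[
 2\delta_i\ge2\max(1,r_i-1)\ge r_i.
\]
Let $\widetilde g$ be the geometric genus of $\Gamma_1$. The Hurwitz
formula for the projection of degree $a$ gives
\[
 2\widetilde g-2\ge a(2\gamma-2)+\sum_{i=1}^s(a-r_i).
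\]
The adjunction formula and the Castelnuovo--Severi inequality
$\Gamma_1^2\le2ab$ \cite[Exercise~V.1.9]{Har77} give
\[
 2\widetilde g-2+2\sum_{i=1}^s\delta_i\le2ab+(a+b)(2\gamma-2).
\]
Combining these inequalities, we obtain
\begin{equation}
\label{eq:adjunction}
 sa\le2ab+b(2\gamma-2)=2b(a+\gamma-1).
\end{equation}
Since $b\le a\le e$, it follows that $s\le2(e+\gamma-1)$, contrary to
\eqref{eq:range}.
\end{proof}

\section{Descent to a subfield}
\label{sec:descent}

In the first two subsections we assume \eqref{eq:range} and write
$Q=p^h$. Note that
\begin{equation}
\label{eq:many}
 s>2\gamma+2.
\end{equation}
This is immediate if $e\ge2$. If $e=1$, the points of $S$ are linearly
equivalent by Proposition~\ref{prop:Z}, so $\gamma=0$ and
\eqref{eq:many} follows from $s\ge3$.

\subsection{The smaller field}

Let $C_1,C_2$ be curves over $\kb$ and let $t\in\mathbb Z$. A
\emph{radicial map} $C_1\to C_2$ of exponent $t$ is a $\kb$-isomorphism
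from the perfect closure of $\kb(C_2)$ to that of $\kb(C_1)$ which
carries $\kb(C_2)$ onto $\kb(C_1)^{p^t}$. For $t\ge0$ this is the same
as a purely inseparable morphism of degree $p^t$
\cite[Proposition~3.10.2]{Stichtenoth2009}, and for $t<0$ it is the
inverse of such a morphism. Radicial maps are bijective on points. They
can be composed and inverted, and their exponents add. The map $\phi$
has exponent $h$.

\begin{lemma}
\label{lem:field}
The group of radicial maps $Y\to Y$ fixing every point of $S$ is
infinite cyclic. Let $\Phi$ be its generator of positive exponent $u$,
and put $\ell=p^u$. Then $u\mid2h$, and $\Phi$ is the Frobenius
endomorphism of a model $Y_0$ of $Y$ over $\F_\ell$. In particular,
$S\subseteq Y_0(\F_\ell)$.
\end{lemma}
\begin{proof}
A nontrivial automorphism of $Y$ has at most $2\gamma+2$ fixed points
\cite[Lemma~11.12]{HKT2008}. By \eqref{eq:many}, the exponent is
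therefore an injective homomorphism from this group to $\mathbb Z$.
The group contains $\Fr$, of exponent $2h$. Hence it is infinite
cyclic, $u\mid2h$, and $\Phi^d=\Fr$ for $d=2h/u$.

The formula $\theta(f)=(\Phi^*)^{-1}(f^\ell)$ defines a field
automorphism of $\kb(Y)$ which acts on constants by $c\mapsto c^\ell$.
We have $\theta^d(f)=(\Fr^*)^{-1}(f^{Q^2})$, so the fixed field of
$\theta^d$ is $k(Y)$. Thus $\theta$ induces an automorphism of order
$d$ of $k(Y)$, whose restriction to $k$ also has order $d$. Its fixed
field $K_0$ has constant field $\F_\ell$ and satisfies $K_0k=k(Y)$.
Since $\Phi^*f=f^\ell$ for $f\in K_0$, the curve $Y_0$ with function
field $K_0$ has the required properties.
\end{proof}

For an integer $t$, put $t^+=\max(t,0)$ and $t^-=\max(-t,0)$.

\begin{lemma}
\label{lem:polynomial}
There are integers $c_t\ge0$, indexed by the integers $t$ with
$t\equiv h\pmod u$ and $|t|<h$, such that
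\begin{equation}
\label{eq:degrees}
 e=\sum_tc_tp^{t^+}=\sum_tc_tp^{t^-},
\end{equation}
and such that every Frobenius eigenvalue of $Y_0$ over $\F_\ell$ is a
root of
\begin{equation}
\label{eq:Psi}
 \Psi(T)=\sum_tc_tp^{t^+}T^{(h-t)/u}.
\end{equation}
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:components}, a component of $Z$ is the graph
of a radicial map $\psi:Y\to Y'$, say of exponent $t$. By
\eqref{eq:fibres}, the maps $\psi$ and $\phi$ agree on $S$.
Lemma~\ref{lem:field} gives $t\equiv h\pmod u$ and
$\psi=\phi\,\Phi^{(t-h)/u}$. The component is thus determined by $t$;
let $c_t$ be its multiplicity in $Z$. Its degrees over $Y'$ and $Y$ are
$p^{t^+}$ and $p^{t^-}$. This proves \eqref{eq:degrees}, and
$e\le N/2<Q$ gives $|t|<h$.

For $x\in Y(\kb)$, restricting $Z$ to $Y\times\{x'\}$ gives
\[
 \sum_tc_tp^{t^+}\Phi^{(h-t)/u}(x)\sim eP_0.
\]
Since $\Phi(P_0)=P_0$ and $\Psi(1)=e$, the endomorphism $\Psi(\Phi)$ of
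the Jacobian kills the class of $x-P_0$. These classes generate the
Jacobian, so $\Psi(\Phi)=0$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $d=2h/u$. By Serre's theorem, $Y$ is maximal over $k$. Every
Frobenius eigenvalue $\alpha$ of $Y_0$ therefore satisfies
\begin{equation}
\label{eq:alpha}
 \alpha^d=-Q.
\end{equation}

\emph{Suppose that $d$ is odd.} Then $u$ is even. Put $q=p^{u/2}$ and
$n=d$, so that $\ell=q^2$ and $Q=q^n$. The indices $t$ in
Lemma~\ref{lem:polynomial} are odd multiples of $u/2$. At least one
occurs, so $|t|<h$ gives $n\ge3$.

By \eqref{eq:alpha}, the eigenvalues have the form
$-q\omega_1,\ldots,-q\omega_{2\gamma}$ with $\omega_i^n=1$. The
multiset of the $\omega_i$ is Galois stable over $\QQ$. As $n$ is odd,
squaring is induced by a Galois automorphism, so
$\sum\omega_i^2=\sum\omega_i$. Denote this sum by $\tau$. Then
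\[
 q^2+1+q\tau=\#Y_0(\F_{q^2})\le\#Y_0(\F_{q^4})=q^4+1-q^2\tau.
\]
Hence $\tau\le q^2-q$ and $s\le\#Y_0(\F_{q^2})\le q^3+1$.

If $c_t\ne0$ for some $t$ with $|t|\ge3u/2$, then $e\ge q^3$ by
\eqref{eq:degrees}, and \eqref{eq:range} gives $s>2q^3-2>q^3+1$. This
is impossible. Thus only $c_+=c_{u/2}$ and $c_-=c_{-u/2}$ can be
nonzero, and \eqref{eq:degrees} reads
\[
 e=qc_++c_-=c_++qc_-.
\]
It follows that $c_+=c_-$, that $e=c_+(q+1)$, and that
\[
 \Psi(T)=c_+T^{(n-1)/2}(T+q).
\]
All eigenvalues equal $-q$, so $Y_0$ is maximal over $\F_{q^2}$.
Moreover, $m=N/e$ divides $(q^n+1)/(q+1)$. This is
case~(\ref{case:GK}).

\emph{Suppose that $d$ is even.} Then $u\mid h$, so
$\F_\ell\subseteq\F_Q$. If $\gamma=0$, then $Y_0\cong\PP^1$ over
$\F_\ell$, and case~(\ref{case:line}) holds.

Let $\gamma>0$. Since $\Psi$ has a nonzero root, $c_t\ne0$ for some
$t\ne0$. This $t$ is a multiple of $u$, so $e\ge\ell$ and
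\[
 \#Y_0(\F_\ell)\ge s>2e>\ell+1.
\]
The sum of the eigenvalues is therefore nonzero, and some eigenvalue
$\alpha$ has nonzero trace over $\QQ$. For this eigenvalue
$\QQ(\alpha)=\QQ(\alpha^2)$, since otherwise its trace to
$\QQ(\alpha^2)$ would vanish.

Write $\alpha=\sqrt\ell\,\zeta$. By \eqref{eq:alpha}, $\zeta^d=-1$.
If $M$ is the order of $\zeta$, then $2d/M$ is an odd integer, so
$4\mid M$ and $\zeta\notin\QQ(\zeta^2)$. Since
$\alpha\in\QQ(\alpha^2)=\QQ(\zeta^2)$, we get
\[
 \sqrt\ell\in\QQ(\zeta),\qquad \sqrt\ell\notin\QQ(\zeta^2).
\]
Thus $\ell$ is an odd power of $p$, and the conductor of
$\QQ(\sqrt p)$ divides $M$ but not $M/2$. This conductor is $p$ if
$p\equiv1\pmod4$, and $4p$ otherwise. Consequently
$p\not\equiv1\pmod4$ and $M/(4p)$ is an odd integer. Hence
\[
 \frac hu=\frac d2=p\cdot\frac M{4p}\cdot\frac{2d}M
\]
is an odd multiple of $p$. With $q=\ell$, this is
case~(\ref{case:Sk}).
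\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
For any covering $\pi$ as in the introduction, the Hurwitz formula
gives $2g-2\ge m(2\gamma-2)+(m-1)s$, that is,
\[
 2m(e+\gamma-1)\le2(g+Q)-(m-1)s.
\]
Thus \eqref{eq:half} implies $s>2(e+\gamma-1)$.

By \cite[Proposition~3.2]{HMW2026}, a nonconstant separable morphism
between $k$-maximal curves is defined over $k$ if its target has genus
at least two. In particular, $\sigma$ is defined over $k$. Take
$Y=X/\langle\sigma\rangle$. The fixed points of $\sigma$ are rational
by Lemma~\ref{lem:trace}. Case~(\ref{case:line}) is excluded by
hypothesis, and the other two cases require an odd prime divisor of
$2^a$. Hence \eqref{eq:half} fails.
\end{proof}

\subsection{Sharpness and known families}

\begin{proposition}
\label{prop:sharp}
Let $Q=p>3$ be a prime with $p\equiv3\pmod8$. There is a cyclic
covering $\pi$ with $e=4$, $\gamma=3$ and $s=12=2(e+\gamma-1)$, for
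which none of the conclusions of Theorem~\ref{thm:A} holds. It
satisfies $(2m-1)s=2(g+Q)$.
\end{proposition}
\begin{proof}
The integer $m=N/4$ is odd and at least three. The group $\mu_m^2$ acts
on the affine model $v^N+w^N+1=0$ of $\HH_Q$ by scaling the
coordinates. The quotient $Y$ is the Fermat quartic. Let $X$ be the
quotient by the subgroup of pairs $(\zeta,\zeta^{-1})$. Then $X$ is
maximal, and $X\to Y$ is cyclic of degree $m$.

The branch points of $\HH_Q\to Y$ are the twelve points of $Y$ on the
coordinate lines, all of them rational. Their inertia groups consist of
the pairs $(\zeta,1)$, $(1,\zeta)$ or $(\zeta,\zeta)$. As $m$ is odd,
each of these groups maps onto the Galois group of $X\to Y$. Hence
$s=12$ and $2g-2=4m+12(m-1)$, which gives $2(g+Q)=12(2m-1)$. Since
$\gamma>0$ and $Q$ is prime, none of the three cases holds.
\end{proof}

\begin{remark}
\label{rem:known}
The curves $T_{q,n,r}$ named after Theorem~\ref{thm:A} have $e=1$,
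$\gamma=0$ and $s=q+1$. For even $n$, the curves of \cite{MW2026a} have
$e=1$, $\gamma=0$ and $s=q^2+1$. Both belong to
case~(\ref{case:line}).

The GK, GGS and BM curves, viewed as covers of $\HH_q$, have $e=q+1$
and $s=q^3+1$, whereas $2(e+\gamma-1)=q^2+q$. They are extremal in
case~(\ref{case:GK}). Indeed, in that case $2\gamma\le q^2-q$,
$s\le q^3+1$ and $m\le(q^n+1)/(q+1)$, and these curves attain all three
bounds.

Skabelund's cover of the Suzuki curve over $\F_q$, $q\ge8$, has
$Q=q^2$, $e=q+\sqrt{2q}+1$ and $s=q^2+1$. His cover of the Ree curve
over $\F_q$, $q\ge27$, has $Q=q^3$, $e=(q+1)(q+\sqrt{3q}+1)$ and
$s=q^3+1$. Both satisfy \eqref{eq:range}, and they realize
case~(\ref{case:Sk}) for $p=2$ and $p=3$.
\end{remark}

\section{Non-covering by the Hermitian curve}
\label{sec:noncover}

Assume the hypotheses of Theorem~\ref{thm:B}, and put
$j=\lceil(2\gamma+2)/e\rceil$, so that $g\ge jQ\ge2$. Since $\HH_Q$ is
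defined over $\F_p$, removing the purely inseparable part of a covering
leaves a separable covering $\rho:\HH_Q\to X$. It is defined over $k$
by \cite[Proposition~3.2]{HMW2026}. Its degree $\nu$ satisfies
$\nu(2g-2)\le N(Q-2)$, and hence
\begin{equation}
\label{eq:small-degree}
 2j\nu\le\frac{jN(Q-2)}{jQ-1}\le\frac{N(Q-2)}{Q-1}<N.
\end{equation}

The tangent line to $\HH_Q$ at $x=(x_0:x_1:x_2)$ has equation
$\sum x_i^QU_i=0$ and cuts out the divisor $Qx+\Fr(x)$; see
\cite[Lemma~4.1]{HMW2026}. For $P\in S$, the divisor
$\rho^*\widetilde P$ has degree $\nu$ and is invariant under $\Fr$. Let
$L_P$ be the product of the tangent forms at its points, counted with
multiplicity. Then $L_P$ has degree $\nu$ and cuts out
\begin{equation}
\label{eq:tangents}
 N\rho^*\widetilde P=(\pi\rho)^*(eP).
\end{equation}

\subsection{Extension to the plane}

\begin{lemma}
\label{lem:pencil}
The curve $Y$ is rational. The morphism $\pi\rho$ is given by a pencil
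of plane curves which has no fixed component and no base point on
$\HH_Q$. For $P\in S$, the member above $P$ is a union of tangent lines
to $\HH_Q$.
\end{lemma}
\begin{proof}
By \eqref{eq:tangents}, the pullback of $\MM^{\otimes j}$ to $\HH_Q$ is
$\OO(j\nu)$. A basis of $H^0(Y,\MM^{\otimes j})$ thus pulls back to the
restrictions of forms $F_0,\ldots,F_r$ of degree $j\nu$, with no common
zero on $\HH_Q$. Since $je\ge2\gamma+2$, the bundle $\MM^{\otimes j}$
embeds $Y$ in $\PP^r$ as an intersection of quadrics
\cite{SaintDonat1972}. Substituting the $F_i$ into one of these
quadrics gives a form of degree $2j\nu$ that vanishes on $\HH_Q$. By
\eqref{eq:small-degree}, this form is zero. Therefore
$(F_0:\cdots:F_r)$ is a rational map $\PP^2\dashrightarrow Y$, regular
along $\HH_Q$, which extends $\pi\rho$. Its restriction to a general
line is nonconstant, so $\gamma=0$ by L\"uroth's theorem.

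Write this map as $(A:B)$, with $A,B$ coprime forms. They have no
common zero on $\HH_Q$, and their degree is $m\nu/N=\nu/e$. If $A_P$
defines the member above $P\in S$, then $A_P^e$ and $L_P$ have the same
degree $\nu<N$ and cut out the same divisor \eqref{eq:tangents}. They
are therefore proportional.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Identify $Y$ with $\PP^1$ over $k$ so that $0,1,\infty\in S$, and write
the map of Lemma~\ref{lem:pencil} as $A/B$. Choose a common zero $b$ of
$A$ and $B$, and affine coordinates centred at $b$. Let $A_b$ and $B_b$
be the homogeneous parts of lowest degree of $A$ and $B$ in these
coordinates. For a product of linear forms, the part of lowest degree
is, up to a constant, the product of the factors that vanish at $b$.
Hence $A_b$ and $B_b$ are nonconstant and coprime.

They also have the same degree. If, for example, $\deg A_b<\deg B_b$,
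then $A_b$ is the part of lowest degree of $A-B$. As $A-B$ is a product
of linear forms, it is divisible by $A_b$, contrary to the coprimality
of $A$ and $B$.

Thus $\lambda=A_b/B_b$ is a nonconstant rational function on the pencil
$\Lambda\cong\PP^1$ of lines through $b$. For $P\in S$, the lines in
$\lambda^{-1}(P)$ are components of the member above $P$. By
Lemma~\ref{lem:pencil}, they are tangent to $\HH_Q$.

The coordinates $(\xi_0:\xi_1:\xi_2)$ of a tangent line satisfy
$\sum\xi_i^{Q+1}=0$. In terms of a linear parameter $w$ on $\Lambda$,
this is a nonzero equation
\[
 a_0w^{Q+1}+a_1w^Q+a_2w+a_3=0,
\]
understood homogeneously. It has at least three distinct solutions,
because $s\ge3$. If $a_0a_3=a_1a_2$, the left side would be a linear
form times the $Q$-th power of a linear form, with at most two zeros.
Hence the equation can be written $w^Q=\mu(w)$, where $\mu$ is an
invertible fractional linear transformation.

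Let $\lambda^{(Q)}$ be obtained by raising the coefficients of
$\lambda$ to the $Q$-th power. Its divisor is the image of the divisor
of $\lambda$ under $w\mapsto w^Q$, with the same multiplicities. Since
$0,\infty\in S$, this map agrees with $\mu$ on the zeros and poles of
$\lambda$. Consequently $\lambda^{(Q)}\circ\mu=c\lambda$ for some
$c\in\kb^*$. For $w\in\lambda^{-1}(S)$ we obtain
\[
 \lambda(w)^Q=\lambda^{(Q)}(w^Q)=\lambda^{(Q)}(\mu(w))=c\lambda(w).
\]
Choosing $w$ with $\lambda(w)=1$ gives $c=1$. As $\lambda$ is
surjective, $S\subseteq\PP^1(\F_Q)$.
\end{proof}

\begin{remark}
For the GK, GGS and BM curves with $q>2$, we have $j=q-1$ and
$2g=(q^2-1)Q-q^2(q-1)\ge2jQ$. Theorem~\ref{thm:B} thus recovers the
non-covering results for these curves in \cite{GK2009,MW2026a}. It also
recovers \cite[Corollary~1.3]{HMW2026}, which concerns
$\mathcal X_{q,n}^{\mathrm{ABQ}}$, when $q\ge4$. No defining equation
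is used in either case.
\end{remark}

\section{Kummer curves defined by additive polynomials}
\label{sec:additive}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\pi:X\to\PP^1$ be given by $x$. Since $|U|$ is a power of $p$, the
totally ramified points are those of $U\cup\{\infty\}$, and
\[
 2g=(m-1)(|U|-1)\ge2Q.
\]
In particular, $m\ge2$ and $|U|\ge2$. The points $0$ and $\infty$ are
rational, so Lemma~\ref{lem:trace} gives $U\subseteq k$ and $m\mid N$.
Moreover,
\[
 m|U|\ge2Q+m+|U|-1>2N,
\]
so $s=|U|+1$ satisfies \eqref{eq:range}. Scale $x$ so that $1\in U$.
Since $S$ contains $0,1,\infty$, Theorem~\ref{thm:A} and the invariance
of cross-ratios leave two possibilities. Either $U\subseteq\F_Q$, or
$U\not\subseteq\F_Q$, $Q=q^n$ with $n\ge3$ odd, $U\subseteq\F_{q^2}$
and $m\mid N/(q+1)$. Put $(\ell,M)=(Q,N)$ in the first case and
$(\ell,M)=(q^2,N/(q+1))$ in the second.

Over $\kb$ we may scale $y$ so that $A$ is monic. Then
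$A\in\F_\ell[x]$. Since $U\subseteq\F_\ell$, there is a separable
additive polynomial $B\in\F_\ell[x]$ with $B\circ A=x^\ell-x$. The
polynomials $A$ and $x^\ell-x$ commute under composition, so
\[
 A\circ B\circ A=(x^\ell-x)\circ A,
\]
and therefore $A\circ B=x^\ell-x$. The functions $x=B(v)$ and
$y=w^{M/m}$ now define a covering of $X$ by the curve
\[
 w^M=v^\ell-v.
\]
Its degree is $(M/m)\deg B$. It is Galois, because $x$ and $y$ are
fixed by the automorphisms $(v,w)\mapsto(v+a,\zeta w)$ with $B(a)=0$
and $\zeta^{M/m}=1$. The covering curve is isomorphic over $\kb$ to
$\HH_Q$ in the first case, and it is $\mathcal X_{q,n}^{\mathrm{ABQ}}$
in the second.

In the second case $e\ge q+1$, so $\lceil2/e\rceil=1$ and
Theorem~\ref{thm:B} applies. A covering by $\HH_Q$ would give
$U\subseteq\F_Q$, which is false. Finally,
$\F_{q^2}\cap\F_Q=\F_q$ for odd $n$, so the two cases are those stated
in the theorem.
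\end{proof}

\end{document}
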